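# The Maximum Useful Work of a Cycle Operating on a Single Wall: An Investigation on Thermal and Nonthermal Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract:** Qiao and Shang reported that a gas crossing a locally nonchaotic energy barrier produces work in a cycle while exchanging heat with only one wall. We determine exactly how much work any cycle can produce in this setting. For a broad class of wall scattering rules, the supremum of the work per wall collision is given by a variational formula that involves the wall alone. No number of particles, interaction, barrier or driving speed can exceed it. One particle in a time-periodic potential, with a shutter in front of the wall, approaches it arbitrarily closely. The supremum vanishes if and only if the wall preserves a flux-weighted Maxwell distribution. The wall specified by Qiao and Shang does not. It yields $0.182\,k_BT$ per collision for uniformly distributed emission angles, and $0.039\,k_BT$ for the cosine law. Work production from that wall is therefore real, but it does not violate the second law. With a thermal wall, no cycle produces work at any mean free path.

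## 1. Introduction: Concept and Hypothesis

A reservoir enters a particle model through a rule that assigns a new velocity to each particle striking a wall. The usual thermal wall emits the Maxwell distribution weighted by the normal speed. Omitting this weight is known to distort the steady state [1,2].

One example is the billiard of Qiao and Shang [3], in which particles move between a "plain" and a raised "plateau" across a narrow step. Its outer wall emits the unweighted Maxwell distribution of speeds. In a simulated cycle, the produced work was 1.71 times the consumed work, and an ideal ratio of 2 was proposed. This was interpreted as a failure of the second law caused by the lack of collisions in the step. The interpretation has since been extended to Knudsen gases [4].

Walls that obey detailed balance are known to satisfy an entropy inequality [5,6], and collisionless steady states have been computed for some walls that do not [2]. These results do not say how much work a given wall can deliver.

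Our hypothesis is that the optimal work is a property of the wall alone. We prove it, with matching upper and lower bounds. The result replaces the performance of one cycle by the optimum over all cycles, and it corrects the interpretation given in [3].

Section 2 defines the model and states the results. Section 3 constructs a nearly optimal engine. Section 4 proves that no engine does better and evaluates the optimum for the walls of [3,4]. Section 5 compares the results with earlier work. All results are analytical.

## 2. The Model System

### 2.1 Setup of the wall and the engine

The dimension is $d\ge2$. The particle mass and $k_B$ are set to 1. In the rest frame of the wall, an incident or emitted velocity is written $v=(w,u)$, with tangential part $w\in\mathbb R^{d-1}$ and normal speed $u>0$. Velocity densities are taken with respect to the flux measure $d\mu=u\,du\,dw$. Define

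$$E(\sigma)=\int\tfrac12|v|^2\sigma\,d\mu,\qquad h(\sigma)=-\int\sigma\ln\sigma\,d\mu. \tag{1}$$

A probability density is *regular* if both quantities are finite. The *Maxwell flux density* is

$$M_T=T^{-1}(2\pi T)^{-(d-1)/2}e^{-|v|^2/2T}.$$

It has $E(M_T)=(d+1)T/2$, and it maximizes $h$ at that energy.

The wall is a Markov kernel $K(v',dv)$ from incident to emitted velocities. We assume three conditions.

1. $K$ maps regular densities to regular densities. By monotone approximation, it then maps all densities to densities.
2. $\int|v|^2K(v',dv)\le\gamma|v'|^2+C_0$ for some $\gamma<1$.
3. For every $R$ and every compact set $D\subset\{u>0\}$, there is $c>0$ such that $K(v',\cdot)\ge c\mu$ on $D$ whenever $|v'|\le R$.

The conditions hold for every diffusive wall whose emitted density is regular and locally bounded below. They also hold for mixtures of such a wall with specular reflection. No temperature or detailed balance is assumed.

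An *engine* consists of finitely many particles under periodic controls that are fixed in advance. Between wall collisions the motion is Hamiltonian. It may include interparticle forces, elastic collisions, time-dependent potentials, impulsive potentials ("kicks") and moving mirrors. A specular shutter may cover the wall. The wall may move with bounded velocity, and its area inside a ball grows at most polynomially with the radius.

Let $Z$ be the microstate. We require that:

- the motion is defined almost surely, and the initial density has finite entropy;
- over every finite time interval, the sum of $1+|Z|^2$ over the wall collisions has finite mean;
- at the ends of the cycles, the mean energy and the mean of $|Z|^2$ remain bounded.

The last requirement expresses that the engine is cyclic. The absorbed heat $Q$ is the mean total change of $|v|^2/2$ at the wall. The produced work $W$ is $Q$ minus the increase in mean energy. The mean number of wall collisions is $n$.

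### 2.2 Governing equations

For a regular incident density $\sigma$, the energy supplied and the entropy removed by the wall per collision are

$$e(\sigma)=E(K\sigma)-E(\sigma),\qquad s(\sigma)=h(\sigma)-h(K\sigma).$$

The central quantity is

$$\omega=\sup\{e(\sigma):\ \sigma\text{ regular},\ s(\sigma)\ge0\}. \tag{2}$$

Condition 2 gives $\omega\le C_0/2$. We prove three results.

**Result I (attainability).** For every $\varepsilon>0$, there is a one-particle engine in a half-space with $\lim W/n\ge\omega-\varepsilon$, the limit being taken over many cycles.

**Result II (optimality).** There is a number $\theta\ge0$, depending only on $K$, such that every engine satisfies, after any number of cycles,

$$W\le\omega n+2\theta\ln(1+n)+C. \tag{3}$$

Here $C$ is independent of the number of cycles.

**Result III (Kelvin–Planck criterion).** We have $\omega\ge0$, with equality if and only if $KM_T=M_T$ for some $T>0$.

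The proofs use two properties of Equation (2). First, $s$ is concave. Let $\bar\sigma=\sum p_i\sigma_i$, and let $\mathcal D$ denote relative entropy. Then

$$h(\bar\sigma)-\sum p_ih(\sigma_i)=\sum p_i\mathcal D(\sigma_i\|\bar\sigma),$$

and the right-hand side cannot increase under $K$. This gives $s(\bar\sigma)\ge\sum p_is(\sigma_i)$.

Second, for large $T$, Condition 2 gives $E(KM_T)<E(M_T)$, and hence $s(M_T)>0$. By mixing with this $M_T$, the supremum in Equation (2) may be restricted to everywhere positive $\sigma$ with $s(\sigma)>0$. Also, Lagrange duality for a strictly feasible concave problem gives $\theta\ge0$ such that

$$e(\sigma)+\theta s(\sigma)\le\omega\quad\text{for every regular }\sigma. \tag{4}$$

We also use the elementary inequality

$$-\rho\ln\rho\le-\rho\ln\zeta+\zeta\qquad(\rho\ge0,\ \zeta>0), \tag{5}$$

and the following theorem.

**Harris' theorem** [7]. Let a Markov kernel $P$ and a function $L\ge0$ satisfy $PL\le\gamma'L+C$ with $\gamma'<1$. Suppose that on each set $\{L\le B\}$ the measures $P(z,\cdot)$ have a common nonzero lower bound. Then $P$ has a unique invariant law. In total variation weighted by $1+L$, the distance of $P^r(z,\cdot)$ from that law is at most $C\lambda^r(1+L(z))$, with $\lambda<1$.

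For such a chain, time averages of integrable functions converge almost surely from every initial law [8, Chapter 17].

## 3. Production of Useful Work by a Single Particle

The engine converts each emitted velocity into the optimal incident velocity of Equation (2). The conversion alone does not preserve phase volume, so it is compensated by rescaling the position along the wall. The constraint $s>0$ is what keeps that position from running away.

### 3.1 Setup of the strokes

The particle has position $(x,y)$, with $x\in\mathbb R^{d-1}$ and $y>0$, and velocity $(w,v_y)$. Write $z=(x,y,w,v_y)$. Introduce coordinates $(t,\xi,v)$, with $v=(w,u)$ and $0<t<\pi$, by

$$y=u\sin t,\qquad v_y=-u\cos t,\qquad \xi=x+tw. \tag{6}$$

Phase volume is $dt\,d\xi\,d\mu(v)$. In the reference potential $y^2/2$, the energy is $|v|^2/2$. All laws will have densities, so null sets can be ignored.

*Shuttered strokes.* With the shutter closed, we unfold the reflection and work in $\mathbb R^{2d}$ with potentials even in $y$. Let $z_i$ be the position–velocity pair of the $i$-th coordinate, the normal one being $z_d$.

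The plane $z_i$ can be rotated by any angle $\varphi\in(0,2\pi]$. To do so, apply for a time $\varphi$ a harmonic potential with frequency 1 in that coordinate and frequency $2\pi/\varphi$ in the others. Rotations and quadratic kicks generate $SL_2(\mathbb R)$ in each plane.

A finite composition of such rotations and smooth kicks is called a *mechanical map*. A shuttered stroke with map $\Psi$ produces the work

$$G_\Psi(z)=\tfrac12|v(z)|^2-\tfrac12|v(\Psi z)|^2. \tag{7}$$

*Contact stroke.* Open the shutter for a time $\pi$ in the potential $y^2/2$. The particle strikes the wall exactly once, at time $t$ and position $\xi$, with velocity $v$. Then close the shutter and apply the shear $x\mapsto x-\pi w$. By Equation (6), the combined effect is

$$(t,\xi,v)\mapsto(t,\xi,v^+),\qquad v^+\sim K(v,\cdot). \tag{8}$$

This stroke produces no net work. A *step* is a shuttered stroke followed by a contact stroke, so each step contains one wall collision.

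### 3.2 Conversion of the velocity

Fix $\varepsilon>0$, and choose a positive regular $\sigma$ with $e(\sigma)>\omega-\varepsilon$ and $s(\sigma)>0$. Let $V_R=\{|v|<R\}$, and let $\chi$ denote multiplication by the indicator of its complement. Set

$$\sigma_R=\min(\sigma,R)\mathbf 1_{V_R},\qquad \tilde\sigma=\sum_{j\ge0}(\chi K)^j\sigma_R,\qquad \tilde\nu=K\tilde\sigma.$$

Use the $L^1$ norm with weight $1+|v|^2$. For large $R$, Condition 2 shows that $K$ contracts functions supported outside $V_R$ by the factor $(1+\gamma)/2$. Moreover, $\chi K\sigma_R\le\chi K\sigma\to0$ in this norm. Hence the series converges, and $\tilde\sigma\to\sigma$ and $\tilde\nu\to K\sigma$ as $R\to\infty$.

Since $\tilde\sigma=\sigma_R+\chi\tilde\nu$, the two functions agree outside $V_R$. They have equal total mass, and therefore equal mass on $V_R$. Both are positive there, $\tilde\nu$ by Condition 3. The isomorphism theorem for nonatomic standard measure spaces gives a bijection $g$ of $V_R$ carrying $\tilde\nu\,d\mu$ to $\tilde\sigma\,d\mu$. Extend $g$ by the identity. Its Jacobian relative to $\mu$ is $J=\tilde\nu/(\tilde\sigma\circ g)$.

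It follows that

$$\int\tfrac12\big(|v|^2-|g(v)|^2\big)\tilde\nu\,d\mu=E(\tilde\nu)-E(\tilde\sigma)\to e(\sigma),$$

$$\int\tilde\nu\ln J\,d\mu=h(\sigma_R)-h(\tilde\nu\mathbf 1_{V_R}).$$

Dominated convergence gives $h(\sigma_R)\to h(\sigma)$. By Inequality (5), $\rho\ln\rho+|v|^2\rho+e^{-|v|^2}$ is nonnegative. Fatou's lemma applied to this expression gives $\limsup h(\tilde\nu\mathbf 1_{V_R})\le h(K\sigma)$.

We now fix a large $R$ and normalize $\tilde\nu$ to a probability density $\nu$. Then

$$\int\tfrac12\big(|v|^2-|g(v)|^2\big)\nu\,d\mu>\omega-\varepsilon,\qquad \int\nu\ln J\,d\mu>0. \tag{9}$$

The last integral may be $+\infty$. Its negative part is finite, because $\tilde\sigma\le R$ on $V_R$.

The chain $v_{j+1}\sim K(g(v_j),\cdot)$ leaves $\nu$ invariant. Since $|g(v)|\le\max(|v|,R)$, Conditions 2 and 3 make Harris' theorem applicable to it, with $L=|v|^2$.

### 3.3 The ideal working stroke

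The map

$$\Gamma_\infty(t,\xi,v)=\big(t,\ J(v)^{-1/(d-1)}\xi,\ g(v)\big) \tag{10}$$

is a volume-preserving bijection, and it is the identity for $|v|\ge R$. Alternate it with Equation (8), starting from any fixed density $f_0$ with finite second moment. The velocities form the chain of Section 3.2, and

$$\xi_j=\xi_0\exp\Big(-\frac1{d-1}\sum_{i<j}\ln J(v_i)\Big).$$

By Inequality (9) and the ergodic theorem, $\xi_j\to0$ almost surely. We can therefore choose $X$ such that

$$\Pr\big(\sup_j|\xi_j|\ge X\big)\le\varepsilon/R^2.$$

Let $U=\{0<t<\pi,\ |\xi|<X,\ |v|<R\}$, a bounded connected open set. Define a volume-preserving bijection $\Gamma$ as follows:

- it is the identity outside $U$;
- it equals $\Gamma_\infty$ on $U\cap\Gamma_\infty^{-1}U$;
- it maps the rest of $U$ onto the remaining part of $U$, which has the same volume.

The processes driven by $\Gamma$ and $\Gamma_\infty$ coincide for all time with probability at least $1-\varepsilon/R^2$. Both have $|G|\le R^2/2$. Hence the mean work of $\ell$ steps with $\Gamma$, started from $f_0$, is at least

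$$\ell(\omega-2\varepsilon)-o(\ell). \tag{11}$$

### 3.4 Realization by potentials

We show that there are diffeomorphisms $\Phi_k$, equal to the identity outside $U$, and mechanical maps $\Psi_k$ such that

$$\Phi_k\to\Gamma\ \text{in measure},\qquad |\Psi_k(z)-\Phi_k(z)|\le\frac{1+|z|}{k}\ \ \text{for all }z. \tag{12}$$

The second relation is understood in unfolded coordinates.

The first relation is Katok's approximation argument [9], which we recall. Partition $U$ into finitely many sets of small diameter. For a fine Cartesian grid, a face-connected family of cubes fills $U$ up to a small volume. Since $\Gamma$ preserves volume, some permutation of these cubes carries the $\Gamma$-preimage of each partition set onto that set, again up to a small volume. The permutation is a product of swaps of neighboring cubes.

Two neighbors form a rectangle in one plane $z_i$, times a cube in the other variables. Take a Hamiltonian supported in the rectangle, with centrally symmetric oval level curves, whose time-one map is a half-turn on all but a small area. Multiply it by a cutoff in the other variables that equals 1 on most of their cube. The resulting flow swaps the two cubes up to an arbitrarily small volume. Because all maps preserve volume, the errors add. Thus $\Phi_k$ can be taken to be a finite product of time-one maps of Hamiltonians $H\in C_c^\infty(U)$.

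For the second relation, extend such an $H$ evenly under $z_d\mapsto-z_d$. Riemann sums for its Fourier integral approximate $H$ and $\nabla H$ locally uniformly by finite sums of terms

$$c\,\cos\Big(\sum_{i<d}a_i\cdot z_i+\varphi\Big)\cos(a_d\cdot z_d). \tag{13}$$

The Fourier transform of $H$ decays rapidly. Hence the sum of the maximal gradients of these terms stays bounded as the approximation is refined.

After a rotation of each plane, a term (13) depends only on position and is even in $y$. Its flow is therefore exactly a rotation, a kick and the inverse rotation. By the Lie–Trotter formula and Grönwall's inequality, mechanical maps approximate the time-one map of $H$ locally uniformly. Their displacements $|\Psi(z)-z|$ are bounded uniformly over all of $\mathbb R^{2d}$.

Both properties pass to finite products. Together they give $\sup_z|\Psi(z)-\Phi_k(z)|/(1+|z|)\to0$, which proves (12).

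One consequence is needed below. For every density $f$,

$$f\circ\Psi_k^{-1}\to f\circ\Gamma^{-1}\quad\text{in }L^1. \tag{14}$$

For bounded $f$, convergence in measure gives weak $L^2$ convergence. The $L^2$ norms are equal, so the convergence is strong. Equality of the masses then gives $L^1$ convergence. General $f$ follows by approximation.

### 3.5 The reset stroke

Approximation errors could accumulate over infinitely many steps. We remove them with an exactly specified stroke. Choose $a\in[0.9,1)$ with $\gamma<a^2$. The reset stroke has three parts:

1. the squeeze $(x,w)\mapsto(ax,w/a)$;
2. the kick $v_y\mapsto v_y+1$;
3. a rotation of the normal plane by $\pi/2$.

On the null set where the result has $y=0$, we assign a fixed value to the map. Let $P_0$ be the kernel of the corresponding step.

The kick changes $t$ to $t'$, and the new coordinates satisfy

$$\cot t'=\cot t-\frac1{u\sin t},\qquad t_{\rm new}=t'-\frac\pi2\ \ (\mathrm{mod}\ \pi),\qquad \xi_{\rm new}=a\xi+\Big(\frac{t_{\rm new}}a-at\Big)w. \tag{15}$$

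*Drift.* The stroke gives $|v_{\rm new}|^2\le|w|^2/a^2+(u+1)^2$. By Condition 2, for some $\gamma_1<1$,

$$P_0|v|^2\le\gamma_1|v|^2+C. \tag{16}$$

Equation (15) gives $|\xi_{\rm new}|\le a|\xi|+4|w|$, and so $|\xi_{\rm new}|^2\le a|\xi|^2+16|w|^2/(1-a)$. For small $\delta>0$, the function $L=|v|^2+\delta|\xi|^2$ therefore satisfies the drift condition of Harris' theorem. It is comparable to $|z|^2$.

*Lower bound.* Start anywhere in $\{L\le B\}$ and follow three steps.

In the first collision, select $|w|\le1$ and $0.05\le u\le0.1$. By Condition 3, this has probability bounded below. The next kick gives $t'\in(\pi-0.101,\pi)$, so the second collision has $t\in[1.46,1.58]$ and bounded $\xi$.

For such $t$, every $t_{\rm new}\in[0.5,0.6]$ is reached by emitting, in the second collision,

$$u=\frac{\sin t'}{\sin(t'-t)},\qquad t'=t_{\rm new}+\frac\pi2.$$

This $u$ lies in a fixed compact interval of $(0,\infty)$, and $|du/dt'|=\sin t/\sin^2(t'-t)$ is bounded above and below. The coefficient of $w$ in Equation (15) lies between $-4$ and $-0.6$. Hence a compact set of emitted velocities covers $\{0.5\le t_{\rm new}\le0.6,\ |\xi_{\rm new}|\le1\}$, with Jacobian bounded above and below.

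The third collision randomizes $v$. All incident speeds along the way are bounded. By Condition 3, $P_0^3(z,\cdot)$ dominates a multiple of phase volume on a fixed box, uniformly on $\{L\le B\}$.

Write $\|f\|=\int(1+|z|^2)|f|\,dz$. Harris' theorem applied to $P_0^3$, together with the boundedness of $P_0$ in this norm, gives an invariant law $f_0$ with

$$\Big\|fP_0^r-f_0\int f\Big\|\le C\lambda^r\|f\| \tag{17}$$

for every signed $f$ of finite norm. This $f_0$ has a density, since it is a limit of densities. We use it as the initial density in Section 3.3.

### 3.6 Production of useful work in a cycle

One cycle consists of $\ell$ steps with $\Psi_k$, followed by $r=\lceil\sqrt\ell\rceil$ reset steps. Below, constants may depend on $K$, $R$ and $X$, but not on $\ell$ or $k$.

Start from any probability density $f$. Let $A_j$ and $B_j$ be the root mean squares of $|v|$ and $|x|$ after $j$ working steps, and let $\delta_j=(1+A_j+B_j)/k$. The map $\Phi_k$ moves points only within $U$, and a contact stroke changes $x$ by $t(w-w^+)$. Thus (12) and Condition 2 give

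$$A_{j+1}\le\sqrt\gamma\,(A_j+R+\delta_j)+\sqrt{C_0},$$

$$B_{j+1}\le B_j+X+\pi R+\delta_j+\pi(A_j+R+\delta_j+A_{j+1}).$$

If $k/\ell$ exceeds a suitable constant, induction on $j\le\ell$ gives $\delta_j\le\|f\|^{1/2}$ and

$$A_j^2\le C\|f\|,\qquad B_j^2\le C\ell^2\|f\|. \tag{18}$$

Therefore the mean absolute work of the working steps is at most $C\ell\|f\|$. By Inequality (16), that of the reset steps is at most $Cr\|f\|$. These bounds extend to signed $f$ by linearity.

Let $\mathcal C$ be the kernel of the whole cycle. Inequalities (17) and (18) give

$$\Big\|f\mathcal C-f_0\int f\Big\|\le\eta\|f\|,\qquad \eta=C\ell^2\lambda^r.$$

For large $\ell$ we have $\eta<1/2$, so $\mathcal C$ is a contraction on probability densities of finite norm. Every such density converges to a unique periodic steady state $f_*$, and $\|f_*-f_0\|\le2\eta\|f_0\|$. In particular, the engine meets the requirements of Section 2.1.

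Now fix $\ell$ and let $k\to\infty$, starting from $f_0$. By (14) and the $L^1$ contraction of the contact stroke, the density at each working step converges to that of the process driven by $\Gamma$. The functions $G_{\Phi_k}$ are uniformly bounded and converge in measure to $G_\Gamma$. Also,

$$|G_{\Psi_k}-G_{\Phi_k}|\le C(1+|z|^2)/k,$$

and the mean of the right-hand side tends to zero by (18). We may thus choose $k$ so that the work of the $\ell$ steps is within 1 of its ideal value.

Replacing $f_0$ by $f_*$ changes this work by at most $C\ell\eta$, and the reset costs at most $Cr$. By (11), the steady work per collision is at least

$$\frac{\ell(\omega-2\varepsilon)-o(\ell)-1-C\ell\eta-Cr}{\ell+r}.$$

This tends to $\omega-2\varepsilon$ as $\ell\to\infty$. Since $\varepsilon$ is arbitrary, Result I follows.

## 4. Consistency with the Second Law of Thermodynamics

### 4.1 Upper bound for every engine

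Fix a time $\tau$ at the end of a cycle. Describe a wall collision by $(b,v)$. Here $b$ comprises the time, the label and position of the colliding particle, and the states of all other particles. The flux of phase volume through the collision surface is $db\,d\mu(v)$, on both the incident and the emitted side.

Let $\rho_j^-$ and $\rho_j^+$ be the densities of $(b,v)$ just before and after the $j$-th wall collision, on the event that it occurs before $\tau$. Their mass is $p_j$, with $\sum_{j\ge1}p_j=n$. Let $\rho_0^+$ be the initial density. Let $F_j$ be the density of $Z(\tau)$ on the event of exactly $j$ collisions. Write $S[\rho]=-\int\rho\ln\rho$. By Inequality (5) and the moment requirements, none of these entropies is $+\infty$.

After the $j$-th collision, a trajectory reaches either the next collision or the time $\tau$. By Liouville's theorem, this map is injective and measure preserving. Therefore

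$$S[\rho_j^+]=S[\rho_{j+1}^-]+S[F_j]. \tag{19}$$

Factor $\rho_j^-=q(b)\sigma_b(v)$, where $\sigma_b$ is a probability density. Then $\rho_j^+=q(b)\,K\sigma_b(v)$. No independence of the particles is assumed. The heat absorbed in this collision is $Q_j=\int q\,e(\sigma_b)\,db$.

If $\theta=0$, Inequality (4) extends by truncation to every density of finite energy. It gives $Q\le\omega n$, which implies Inequality (3).

Suppose that $\theta>0$. If $S[\rho_j^-]$ is finite, the chain rule for entropy shows that almost every $\sigma_b$ is regular. Integrating Inequality (4) against $q$ gives

$$Q_j+\theta\big(S[\rho_j^-]-S[\rho_j^+]\big)\le\omega p_j. \tag{20}$$

In particular, $S[\rho_j^+]$ is finite. Together with Equation (19), this proves inductively that all the entropies are finite. Summing over $1\le j\le m$ yields

$$\sum_{j=1}^mQ_j\le\omega\sum_{j=1}^mp_j+\theta\Big(\sum_{j=0}^{m-1}S[F_j]+S[\rho_m^+]-S[\rho_0^+]\Big). \tag{21}$$

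Apply Inequality (5) with $\zeta=(j+1)^{-2}e^{-|Z|^2}$. With Jensen's inequality for the logarithm, it gives

$$\sum_{j=0}^{m-1}S[F_j]\le\langle|Z(\tau)|^2\rangle+2\ln(1+n)+C.$$

It also gives

$$S[\rho_m^+]\le\int\rho_m^+|Z|^2+2p_m\ln(m+1)+\frac{C_\tau}{(m+1)^2}.$$

The right-hand side tends to zero as $m\to\infty$. Indeed, the first terms are summable over $m$ by the moment requirement and Condition 2, and $p_m\le n/m$.

Finally, $\langle|Z(\tau)|^2\rangle$ and $W-Q$ are bounded at the ends of the cycles. Letting $m\to\infty$ in Inequality (21) proves Result II.

### 4.2 Walls that obey the Kelvin–Planck statement

For every $T>0$,

$$e(\sigma)+Ts(\sigma)=T\big[\mathcal D(K\sigma\|M_T)-\mathcal D(\sigma\|M_T)\big]. \tag{22}$$

If $\theta>0$, taking $\sigma=M_\theta$ in Inequality (4) gives $\omega\ge\theta\,\mathcal D(KM_\theta\|M_\theta)\ge0$. Thus $\omega=0$ forces $KM_\theta=M_\theta$.

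If $\theta=0$, then $\omega\ge e(\sigma)$ for every regular $\sigma$. Take $\sigma$ concentrated on very small speeds. Condition 3 bounds $E(K\sigma)$ away from zero, so $\omega>0$.

Conversely, if $KM_T=M_T$, the right-hand side of Equation (22) is nonpositive, because relative entropy contracts under $K$. Hence $s\ge0$ implies $e\le0$, and $\omega=0$. This proves Result III.

### 4.3 Useful work from a diffusive wall

A diffusive wall emits a fixed density $\nu_K$. Define $T_E$ and $T_S$ by $E(M_{T_E})=E(\nu_K)$ and $h(M_{T_S})=h(\nu_K)$. The least energy compatible with $h(\sigma)\ge h(\nu_K)$ is that of $M_{T_S}$. Equation (2) becomes

$$\omega=\frac{d+1}2\,(T_E-T_S). \tag{23}$$

In [3], $d=2$ and the emitted speed has density $(|v|/T)e^{-|v|^2/2T}$, so $E(\nu_K)=T$. The text does not specify the distribution of the angle $\varphi$ from the normal. We take it to be independent of the speed, with a density $\alpha(\varphi)$ that is locally bounded below. Assume that its relative entropy from the cosine law,

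$$I=\int\alpha\ln\frac{2\alpha}{\cos\varphi}\,d\varphi,$$

is finite. Then

$$\nu_K=\frac{\alpha(\varphi)\,e^{-|v|^2/2T}}{T|v|\cos\varphi},\qquad h(\nu_K)=1+\frac32\ln(2T)-\frac{\gamma_E}2-I,$$

where $\gamma_E$ is Euler's constant. We have used $\langle\ln|v|\rangle=\frac12\ln(2T)-\frac12\gamma_E$. Since $h(M_T)=\frac32+\frac12\ln(2\pi T^3)$,

$$\omega=T\left[1-\frac32\left(\frac{4e^{-2I}}{\pi e^{1+\gamma_E}}\right)^{1/3}\right]. \tag{24}$$

The cosine law has $I=0$, and uniform angles have $I=\ln(4/\pi)$.

The latter case is the unweighted half-Maxwellian, whose three-dimensional version is used in [4]. In dimension $d$ it has energy $dT/2$. Its tangential part agrees with that of $M_T$, so its entropy deficit relative to $M_T$ does not depend on $d$. Hence $(T_S/T)^{d+1}=\pi/(4e^{1+\gamma_E})$.

**Table 1** Optimal work per wall collision

| Emitted distribution | $d$ | $T_E/T$ | $T_S/T$ | $\omega/k_BT$ |
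|---|---|---|---|---|
| Maxwell flux density | any | 1 | 1 | 0 |
| Unweighted speed, cosine law | 2 | 2/3 | 0.641 | 0.039 |
| Unweighted half-Maxwellian | 2 | 2/3 | 0.545 | 0.182 |
| Unweighted half-Maxwellian | 3 | 3/4 | 0.635 | 0.231 |

For comparison, the cycle of [3] produced $14.37\,k_BT$ with 800 particles. This is $0.018\,k_BT$ per particle for an entire quasi-static cycle. The values in Table 1 are per single collision.

### 4.4 The locally nonchaotic barrier

The plateau system, including its movable wall, is an engine of the kind described in Section 2.1. If its wall preserves $M_T$, Results II and III exclude positive work per cycle in a periodic steady state. This holds for every ratio of step height to mean free path. The proposed work ratio of 2 is therefore impossible with a thermal wall.

The estimate of the crossing probability in [3] also omits the flux weight. Particles arrive at the step in proportion to their normal speed. For a step of energy $\Delta$, the fraction that crosses is

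$$\int_{\sqrt{2\Delta}}^\infty\frac uT\,e^{-u^2/2T}\,du=e^{-\Delta/T}.$$

This is the Boltzmann factor, obtained with no collision in the step. The unweighted integral used in [3] equals $\operatorname{erfc}\sqrt{\Delta/T}$, which is not identically the squared Boltzmann factor either.

We have not examined the program of [3], and we do not claim to account for its individual data points.

## 5. Discussion

### 5.1 Comparison to earlier results

The implication from Maxwell invariance to an entropy inequality is due to Darrozès and Guiraud [5]. Results I and III supply an operational converse: under Conditions 1–3, every other wall drives an engine. Detailed balance, which defines the wall temperature in [6], is not needed for the Kelvin–Planck statement.

The closest analogues of Equation (2) are in quantum information. Navascués and García-Pintos [10] showed that, with a heat bath available, the work obtainable from a channel is its maximal increase of free energy. Equation (2) is the minimum of the corresponding quantity over the bath temperature. Equation (23) has the form of the many-copy extractable work [11], which can also be reached with an auxiliary catalyst [12,13].

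Those results allow general unitary operations and auxiliary systems. Here there is no second bath, no auxiliary system and no supply of copies. The controls are scalar potentials and a shutter, the wall may remember the incident velocity, and the engine has an attracting periodic state. The upper bound covers interacting particles in continuous time. To our knowledge, this exact optimum for a classical wall has not been obtained before.

Approximation by Hamiltonian maps goes back to Katok [9]. Its realization by shears and potentials was developed in [14,15], and Fourier synthesis in a harmonic trap appears in [16]. Section 3.4 adapts these ideas to the half-space, with the global error bound needed to control the energy.

### 5.2 Comparison to Maxwell's demon

The engine makes no measurement and uses no feedback. The position along the wall acts as a temporary store of entropy. Equation (10) rescales it in the way that asymmetric numeral systems rescale a single number to store information [17]. The condition $s>0$ says that the wall removes entropy on average, so the store does not overflow. A wall with $\omega>0$ is a nonequilibrium resource, whatever parameter $T$ appears in its rule.

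### 5.3 Topics of future study

Result I is an existence theorem for the work per collision. It gives no useful bound on the period or on the complexity of the potential. It uses ideal kicks and a shutter, and it needs a tangential direction. We do not claim that the two controls of the plateau model can reach $\omega$. The optimum under bounded forces, and the case $d=1$, are not settled here.

## 6. Concluding Remarks

The greatest work per collision that a cyclic engine can draw from a single wall is given by Equation (2). One particle suffices to approach it, and no interacting gas or barrier can exceed it. It vanishes exactly when the wall preserves a Maxwell flux density. For the wall of Qiao and Shang, it is the positive quantity in Equation (24). The resource that makes work production possible in that model is the wall rule, and the second law is not violated.

**Appendix: Nomenclature**

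$E$, $h$: Energy and entropy of a velocity density

$e$, $s$: Energy supplied and entropy removed per collision

$f_0$, $f_*$: Invariant densities of the reset step and of the cycle

$g$, $J$: Velocity conversion and its Jacobian

$K$: Wall kernel

$\ell$, $r$: Numbers of working and reset steps

$M_T$: Maxwell flux density

$n$, $Q$, $W$: Mean collision number, absorbed heat and produced work

$R$, $X$: Cutoffs of speed and position

$t$, $\xi$: Time and position of a wall collision

$\Gamma$, $\Phi_k$, $\Psi_k$: Ideal, Hamiltonian and mechanical working maps

$\theta$: Lagrange multiplier

$\mu$: Flux measure

$\omega$: Optimal work per collision
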